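# The Residual Entropy of the Binomial Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binomial spin glass has couplings built from $m$ random signs, and links the $\pm J$ model ($m=1$) to the Gaussian one ($m=\infty$). Its ground-state entropy density for $N$ spins in $d$ dimensions has been argued to be at most $(\sqrt{d/2m}+1/N)\ln2$. We prove the bound $(\sqrt{2\ln 2/(dm)}+1/N)\ln2$ for all $m$ and all $d\ge2$, so that the residual entropy of the $\pm J$ model vanishes in high dimensions. We then find the exact asymptotics. However $m$ and $N$ tend to infinity, the entropy density in excess of $\ln 2/N$ is asymptotic to $a_d\ln2/\sqrt m$. Here $a_d$ is the density of zero-energy droplets of the Gaussian model, and $0<a_d\le(4\ln d+21)/d$. When $N/\sqrt m\to\kappa$, the number of ground-state pairs is $2^\xi$, with $\xi$ asymptotically Poisson of mean $a_d\kappa$.

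---

Short-range spin glasses have resisted exact analysis since the work of Edwards and Anderson [1,2], and even the number of their ground states is poorly understood. A finite sample with continuous couplings has a single spin-reversed pair. With $\pm J$ couplings the number grows exponentially in the volume [3,4]. Numerical work on Bethe lattices of even coordination suggests that the resulting entropy decays as the inverse coordination number [5]. Vaezi, Ortiz, Weigel, and Nussinov [6] joined the two cases by summing $m$ random signs on each link. They argued that the ground-state entropy density on the hypercubic lattice obeys

$$\mathcal S_0\le\big(\sqrt{d/2m}+1/N\big)\ln 2. \tag{1}$$

They also conjectured that $\mathcal S_0$ scales as $m^{-1/2}$ in the thermodynamic limit, and supported this by computations on the square lattice. Their argument for Eq. (1) rests on an unproved monotonicity of the level degeneracies (Sec. A of the Supplemental Material).

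In this paper, we prove a bound whose leading term is smaller than that of Eq. (1) by a factor of order $d$. We know of no earlier bound that decays with the dimension. We also prove the conjectured scaling, identify its amplitude, and show that the amplitude is $O(\ln d/d)$. Finally, we determine the limit law of the degeneracy when $m$ and $N$ grow together.

The model is

$$H=-\sum_{\alpha}\mathcal J_\alpha z_\alpha,\qquad z_{\langle\mathsf{xy}\rangle}=s_{\mathsf x}s_{\mathsf y},\qquad \mathcal J_\alpha=\frac1{\sqrt m}\sum_{k=1}^m J^{(k)}_\alpha, \tag{2}$$

with spins $s_{\mathsf x}=\pm1$ and independent unbiased signs $J_\alpha^{(k)}$. By $m=\infty$ we mean standard Gaussian couplings. Unless stated otherwise, the graph is the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$ and $L\ge3$. It has $N=L^d$ sites and $\mathcal L=dN$ links $\alpha$. We write the number of ground states as $D_0=2^{1+\xi}$, so that

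$$\mathcal S_0=\frac{\mathbb E\ln D_0}{N}=\frac{\mathbb E\xi+1}{N}\ln2. \tag{3}$$

A *cut* is a nonempty set of links of the form $\partial A$, the links leaving a set $A$ of sites. Every cut of the lattice has an even number of links, and at least $2d$ of them. Choose a ground state uniformly at random, let $z^*$ be its link configuration, and put $X_\alpha=\mathcal J_\alpha z^*_\alpha$. For any vector $x$ we write $x(\Gamma)=\sum_{\alpha\in\Gamma}x_\alpha$. Reversing the spins in $A$ costs energy $2X(\partial A)$, so $X$ lies in the convex cone

$$\mathcal C=\{x\in\mathbb R^{\mathcal L}: x(\Gamma)\ge0\text{ for every cut }\Gamma\}. \tag{4}$$

We begin with the upper bound, on any connected graph whose cuts have at least $g$ links. Let $W_\pm$ be the maximum of $\sum_{\beta\ne\alpha}\mathcal J_\beta z_\beta$ subject to $z_\alpha=\pm1$. The *critical value* $c_\alpha=(W_--W_+)/2$ [7] does not depend on $\mathcal J_\alpha$. If $\mathcal J_\alpha\ne c_\alpha$, the link is *rigid*: all ground states have $z_\alpha=\operatorname{sgn}(\mathcal J_\alpha-c_\alpha)$. Let $F_0$ be the set of links with $\mathcal J_\alpha=c_\alpha$.

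An exact sum rule controls the size of $F_0$. For $k\in m+2\mathbb Z$, let $p(k)=\mathbb P(\sqrt m\,\mathcal J_\alpha=k)$. The relation $(m-k)p(k)=(m+k+2)p(k+2)$ telescopes to $\sum_{j>k}jp(j)=\frac12(m-k)p(k)$. Adding the same identity at $-k$ gives, with $\operatorname{sgn}0=0$,

$$\mathbb E[\mathcal J_\alpha\operatorname{sgn}(\mathcal J_\alpha-c)]=\sqrt m\;\mathbb P(\mathcal J_\alpha=c)\qquad(\sqrt m\,c\in m+2\mathbb Z). \tag{5}$$

For other values of $c$, the right side vanishes and the left side is nonnegative. Setting $c=c_\alpha$ and summing over links yields $\sqrt m\,\mathbb E|F_0|\le\mathbb E\sum_{\alpha\notin F_0}X_\alpha$.

Let $A_1,\dots,A_n$ be the clusters of sites connected by rigid links. Relative spin orientations within a cluster are the same in all ground states. Hence $D_0\le2^n$, and $F_0$ consists exactly of the links between different clusters. It follows that $X(F_0)=\frac12\sum_iX(\partial A_i)\ge0$, and therefore

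$$\sqrt m\;\mathbb E|F_0|\le\mathbb E[-\min H]\le\sqrt{2\mathcal LN\ln2}. \tag{6}$$

The last step is the usual exponential-moment bound for a maximum over $2^N$ configurations, using $\mathbb Ee^{t\mathcal J_\alpha}\le e^{t^2/2}$. It also holds for $m=\infty$.

If $n\ge2$, every cluster has at least $g$ boundary links, so $gn\le2|F_0|$. In all cases $\log_2D_0\le1+2|F_0|/g$. Thus $\mathcal S_0\le\big(\frac2g\sqrt{2\mathcal L\ln2/(Nm)}+\frac1N\big)\ln 2$. On the lattice $g=2d$, and we obtain, for every finite $m$,

$$\boxed{\;\mathcal S_0\le\Big(\sqrt{\frac{2\ln2}{dm}}+\frac1N\Big)\ln2.\;} \tag{7}$$

The ratio of the leading terms in Eqs. (7) and (1) is $2\sqrt{\ln2}/d$, which is less than one for all $d\ge2$.

We next determine the exact dependence on $m$. For Gaussian couplings, define the densities of zero-energy droplets

$$\rho_\Gamma=\lim_{\epsilon\downarrow0}\frac{\mathbb P(X(\Gamma)\le\epsilon)}{\epsilon},\qquad a_{d,L}=\frac1N\sum_{\text{cuts }\Gamma}\rho_\Gamma. \tag{8}$$

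In Secs. B and C we prove that, with an absolute constant $C$ and for every finite $m$,

$$\Big|\frac{\sqrt m}{N}\,\mathbb E\xi-a_{d,L}\Big|\le C\big(d^2m^{-1/16}+dL^{1-d}\big). \tag{9}$$

The proof has two steps. First, soft domain walls rarely meet, so the entropy counts isolated walls. Second, their number is stable under an optimal-transport coupling of the binomial and Gaussian vectors $X$. The limit $a_d=\lim_{L\to\infty}a_{d,L}$ exists (Sec. D) and is positive (Sec. G). Consequently, as $m$ and $L$ tend to infinity in any manner,

$$\boxed{\;\mathcal S_0=\Big(\frac{a_d+o(1)}{\sqrt m}+\frac1N\Big)\ln2.\;} \tag{10}$$

This proves the scaling conjectured in Ref. [6]. The slope $0.0858(4)$ fitted there can now be read as an estimate of $a_2$.

The amplitude decays faster in $d$ than Eq. (7) indicates. A droplet can have zero energy only if the droplets next to it stay stable when it is reversed. If soft droplets were abundant, this would be very unlikely, so their density limits itself. In Sec. F we turn this into the bound

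$$\boxed{\;a_{d,L}\le\frac{4\ln d+21}{d}\;}\qquad(d\ge2,\ L\ge3). \tag{11}$$

Combining it with Eq. (9) gives

$$\mathcal S_0\le\Big(\frac{C\ln d}{d\sqrt m}+\frac1N\Big)\ln2\qquad\text{for }m\ge d^{48}. \tag{12}$$

We have not tried to optimize the exponents $1/16$ and $48$.

Our last result concerns the degeneracy of individual samples. Fix $d$, let $m,L\to\infty$, and suppose that $N/\sqrt m\to\kappa$. Section E proves that

$$\begin{aligned}\kappa=0:&\quad\mathbb P(D_0=2)\to1,\\ 0<\kappa<\infty:&\quad\mathbb P(D_0=2^{1+k})\to e^{-a_d\kappa}(a_d\kappa)^k/k!\quad(k=0,1,\dots),\\ \kappa=\infty:&\quad\sqrt m\,\xi/N\to a_d\ \text{ in probability}.\end{aligned} \tag{13}$$

Reference [6] inferred $2^{a\kappa}$ ground-state pairs in the middle regime. Equation (13) shows that this exponent is the mean of a Poisson variable. In particular, a fraction $e^{-a_d\kappa}$ of the samples have a unique pair.

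In summary, we have bounded the residual entropy by $O(1/\sqrt{dm})$ for all finite $m$, found its exact large-$m$ form, and obtained the limit law of the degeneracy. All three limits in Eq. (13) are governed by one constant of the Gaussian model.

Several questions remain open. Equation (11) is within a logarithm of the $1/d$ decay suggested by Ref. [5], but we have no comparable lower bound. We have not shown that Eq. (12) extends to small $m$. Our results also say nothing about incongruent ground states in infinite volume.

---

# Supplemental Material

Section A describes earlier work and the known results that we use. Sections B–G prove Eqs. (9)–(13). Constants $C$, and those implied by $O(\cdot)$, are absolute unless we say otherwise.

## A. Background and tools

The derivation of Eq. (1) in Ref. [6] estimates the degeneracy of a fixed spin configuration. It then assumes that the ground level is no more degenerate than this configuration's level. The argument cannot be valid on every bipartite graph. On a ring with $m=4$, each coupling vanishes with probability $3/8$, and each vanishing coupling contributes a factor two to $D_0$. Thus $\mathcal S_0\ge\frac38\ln2$, which exceeds Eq. (1) with $d=1$ once $N\ge48$. We use no such assumption.

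Several ingredients have earlier sources.

- Critical values and critical droplets are due to Newman and Stein [7]. See Refs. [8,9] for later rigorous and numerical work.
- Rigid clusters go back to Ref. [10].
- Conditioning on all weights but one is the isolation argument of Ref. [11]. By itself it gives $\mathbb P(\alpha\in F_0)\le\sqrt{2/(\pi m)}$, and hence an entropy bound that does not decay with $d$.
- The picture of dilute, disjoint walls appears heuristically in Ref. [6].
- The mechanism of Sec. F descends from the stability argument for the mean-field pseudogap [12].
- Log-concavity of gauge-transformed Gaussian couplings is used at positive temperature in Ref. [13].
- Section E uses Chen's characterization of the Poisson law [14].

Let $\gamma$ denote standard Gaussian measure in any dimension, $\varphi$ the normal density, and $\mathrm{KL}$ relative entropy. We use the following known facts.

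(i) If $K$ is convex, then $v\mapsto\gamma\{y:(v,y)\in K\}$ is log-concave [15].

(ii) Let $\nu=\gamma(\cdot\,|K)$ with $K$ convex. Any law $\nu'$ can be coupled to $\nu$ so that $\mathbb E\|Y'-Y\|_2^2\le2\,\mathrm{KL}(\nu'\|\nu)$ [16].

(iii) If $|A|\le N/2$, then $|\partial A|\ge\min_{1\le r\le d}r|A|^{1-1/r}L^{d/r-1}$. This holds in the grid [17], and hence in the torus.

(iv) The atoms $p(k)$ are at most $m^{-1/2}$, and neighboring atoms differ by $O(1/m)$. Their Shannon entropy is $\frac12\ln(\pi em/2)+O(1/m)$ [18].

(v) At most $(2ed)^{n-1}$ connected sets of $n$ sites contain a given site. This is the standard lattice-animal bound.

## B. Counting soft domain walls

Let $m\le\infty$ and $0\le\epsilon\le2$, and put $\bar\epsilon=\epsilon+m^{-1/2}$. Let $\Omega_\epsilon$ be the set of link configurations with energy at most $\min H+2\epsilon$. Thus $|\Omega_0|=2^\xi$. A link is *soft* if $z_\alpha$ is not constant on $\Omega_\epsilon$, that is, if $|\mathcal J_\alpha-c_\alpha|\le\epsilon$. Let $F_\epsilon$ be the set of soft links.

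Two soft links on a common plaquette are *locked* if $z_\alpha z_\beta$ is constant on $\Omega_\epsilon$. Otherwise they form a *junction*. A *wall* is a connected component of $F_\epsilon$ under locking, so its links always change sign together within $\Omega_\epsilon$. A wall is *simple* if it has fewer than $L^{d-1}$ links and none of them belongs to a junction. Let $w_\epsilon$ be the number of walls and $n_\epsilon$ the number of simple walls.

*Most walls are simple.* At a junction, $(z_\alpha,z_\beta)$ takes at least three values on $\Omega_\epsilon$. Freeze all couplings except $\mathcal J_\alpha$ and $\mathcal J_\beta$. Two of the three values differ only in $z_\alpha$. Their optimal energies differ by at most $2\epsilon$, and the difference equals $2\mathcal J_\alpha$ plus a frozen constant that depends only on $z_\beta$. So $\mathcal J_\alpha$ lies in one of two frozen intervals of length $2\epsilon$. The same holds for $\mathcal J_\beta$, and a given pair is therefore a junction with probability $O(\bar\epsilon^2)$.

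There are at most $3d^2N$ pairs of links sharing a plaquette, and each junction touches at most two walls. At most $|F_\epsilon|L^{1-d}$ walls have $L^{d-1}$ or more links, and $\mathbb E|F_\epsilon|\le CdN\bar\epsilon$. Hence

$$\mathbb E(w_\epsilon-n_\epsilon)\le CN\bar\epsilon\,\big(d^2\bar\epsilon+dL^{1-d}\big). \tag{S1}$$

*A simple wall $\Gamma$ is a cut with $X(\Gamma)\le\epsilon$.* Take $z\in\Omega_\epsilon$ that differs from $z^*$ on $\Gamma$. Let $\Gamma'$ be the full cut on which they differ, so that $\Gamma\subseteq\Gamma'\subseteq F_\epsilon$. On a plaquette meeting $\Gamma$, all soft links belong to $\Gamma$. So $\Gamma$ agrees with $\Gamma'$ there, and it meets every plaquette evenly.

It follows that the $L^{d-1}$ disjoint straight loops in a given direction all meet $\Gamma$ with the same parity. One of them misses $\Gamma$, so this parity is even. Plaquettes and straight loops generate all cycles, and thus $\Gamma$ is a cut. Then $\Gamma'\setminus\Gamma$ is a cut or empty, which gives $X(\Gamma)\le X(\Gamma')\le\epsilon$.

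*Three ways of counting.* Let $\Omega_\alpha^\pm$ be the sets of link configurations that minimize $H$ subject to $z_\alpha=\pm1$. Let $\lambda_\alpha\ge2d$ be the Hamming distance between these two sets. None of these objects depends on $\mathcal J_\alpha$. If $\alpha$ is soft, both sets lie in $\Omega_\epsilon$, so $\lambda_\alpha$ is at least the size of the wall of $\alpha$.

Suppose this wall $\Gamma$ is simple, and take $z^\pm\in\Omega_\alpha^\pm$. The two configurations are opposite on $\Gamma$. Reversing the cut $\Gamma$ in both preserves the sum of their energies, so both remain constrained minimizers. Hence

$$\lambda_\alpha=|\Gamma|,\qquad|\Omega_\alpha^+|=|\Omega_\alpha^-|. \tag{S2}$$

Put $Q_\epsilon=\sum_{\alpha\in F_\epsilon}1/\lambda_\alpha$. Let $M_\epsilon(x)$ be the largest number of pairwise disjoint cuts with $x(\Gamma)\le\epsilon$. Then

$$n_\epsilon\le Q_\epsilon\le w_\epsilon,\qquad n_\epsilon\le M_\epsilon(X)\le w_\epsilon,\qquad n_0\le\xi\le w_0. \tag{S3}$$

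For the first pair of inequalities, each wall contributes at most one to $Q_\epsilon$, and a simple wall contributes exactly one. For the second, every cut with $X(\Gamma)\le\epsilon$ is a union of walls. For the third, an element of $\Omega_0$ is determined by which walls are reversed, and simple walls can be reversed independently at no cost.

*Linearity in $\epsilon$.* Let $m$ be finite. Since cuts have even size, $c_\alpha$ is a signed sum of an odd number of couplings. Thus $\sqrt m\,c_\alpha\in m+2\mathbb Z$. For such a value $c$, fact (iv) gives

$$\mathbb P(|\mathcal J_\alpha-c|\le\epsilon)=\epsilon\sqrt m\,\mathbb P(\mathcal J_\alpha=c)+O(\epsilon^2+m^{-1/2}).$$

Take any weights $|\theta_\alpha|\le1$ that do not depend on $\mathcal J_\alpha$. Since $\sum_\alpha1/\lambda_\alpha\le N/2$,

$$\mathbb E\sum_{\alpha\in F_\epsilon}\frac{\theta_\alpha}{\lambda_\alpha}=\epsilon\sqrt m\;\mathbb E\sum_{\alpha\in F_0}\frac{\theta_\alpha}{\lambda_\alpha}+O\big(N\epsilon^2+Nm^{-1/2}\big). \tag{S4}$$

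Define $a^{(m)}=\sqrt m\,\mathbb EQ_0/N$ and $a^{(\infty)}=N^{-1}\sum_\alpha\mathbb E[2\varphi(c_\alpha)/\lambda_\alpha]$. Both are at most one. For Gaussian couplings, $\mathbb P(|\mathcal J_\alpha-c|\le\epsilon)=2\epsilon\varphi(c)+O(\epsilon^2)$. Together with Eqs. (S1), (S3) and (S4), this gives, for $m\le\infty$ and $m^{-1/2}\le\epsilon\le2$,

$$\big|\mathbb EM_\epsilon(X)/N-\epsilon a^{(m)}\big|\le C\big(d^2\epsilon^2+\epsilon dL^{1-d}+m^{-1/2}\big). \tag{S5}$$

For finite $m$, Eqs. (S1) and (S3) at $\epsilon=0$ give

$$\big|\sqrt m\,\mathbb E\xi/N-a^{(m)}\big|\le C\big(d^2m^{-1/2}+dL^{1-d}\big). \tag{S6}$$

Finally, take $m=\infty$, fix $L$, and let $\epsilon\downarrow0$. The probability that two different cuts have $X(\Gamma)\le\epsilon$ is $o(\epsilon)$. If exactly one cut $\Gamma$ does, then $Q_\epsilon=1$ and $F_\epsilon=\Gamma$. Computing $\mathbb EQ_\epsilon/\epsilon$ and $\mathbb E|F_\epsilon|/\epsilon$ in this limit, we find

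$$a^{(\infty)}=a_{d,L},\qquad\sum_\Gamma|\Gamma|\rho_\Gamma=\sum_\alpha2\,\mathbb E\varphi(c_\alpha)=\mathbb E[-\min H]\le N\sqrt{2d\ln2}. \tag{S7}$$

Here we used $\mathbb E[\mathcal J_\alpha\operatorname{sgn}(\mathcal J_\alpha-c)]=2\varphi(c)$, the Gaussian form of Eq. (5).

## C. From binomial to Gaussian couplings

We write $X^{(m)}$ to display the number of layers. The $2^{N-1}$ gauge images of $\mathcal C$ tile $\mathbb R^{\mathcal L}$ up to null sets. Hence $\gamma(\mathcal C)=2^{1-N}$, and $X^{(\infty)}$ has law $\mu=\gamma(\cdot\,|\mathcal C)$.

For finite $m$, let $Y=X^{(m)}+U$, where $U$ is independent and uniform on $[0,2/\sqrt m]^{\mathcal L}$. Since $U\ge0$, we have $Y\in\mathcal C$. The event $X^{(m)}=x$ forces $\mathcal J$ to be a gauge image of $x$, so $\mathbb P(X^{(m)}=x)\le2^{N-1}\mathbb P(\mathcal J=x)$. The factor $2^{N-1}$ cancels against the normalization of $\mu$, leaving

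$$\mathrm{KL}(\operatorname{law}Y\|\mu)\le\sum_\alpha\mathbb E\ln\frac{(\sqrt m/2)\,p(\sqrt m\,X^{(m)}_\alpha)}{\varphi(X^{(m)}_\alpha+U_\alpha)}.$$

Now $|X^{(m)}_\alpha|=|\mathcal J_\alpha|$. By fact (iv), each summand equals $m^{-1/2}\,\mathbb EX^{(m)}_\alpha+O(1/m)$, which is $O(m^{-1/2})$. Fact (ii) and the Cauchy–Schwarz inequality then give a coupling with

$$\mathbb E\|X^{(m)}-X^{(\infty)}\|_1\le CdNm^{-1/4}. \tag{S8}$$

In a family of disjoint cuts, at most $\|x-x'\|_1/\delta$ members can have $x'(\Gamma)>x(\Gamma)+\delta$. Therefore

$$M_\epsilon(x)\le M_{\epsilon+\delta}(x')+\|x-x'\|_1/\delta. \tag{S9}$$

Apply this in both directions with $\epsilon=m^{-1/16}$ and $\delta=m^{-1/8}$. Equations (S5) and (S8) give

$$\epsilon\,|a^{(m)}-a^{(\infty)}|\le C\big(d^2m^{-1/8}+\epsilon dL^{1-d}\big).$$

With Eqs. (S6) and (S7), this proves Eq. (9).

## D. The thermodynamic limit

In this section and the next, constants may depend on $d$. Fix a large integer $\ell$, and consider the boxes $\Lambda_j=\ell j+\{1,\dots,\ell-1\}^d$ for $j\in\{0,\dots,\lfloor L/\ell\rfloor-1\}^d$. No link touches two boxes. The remaining set of sites $S$ is a union of coordinate hyperplanes in all $d$ directions, and is connected. For $L\ge\ell^2$ we have $|S|\le CN/\ell$.

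Let $\mathcal C'\supseteq\mathcal C$ be the cone defined by $x(\partial A)\ge0$ for all sets $A$ contained in a single box. Gauge transformations inside the boxes show that $\gamma(\mathcal C')=2^{|S|-N}$. Under $\nu=\gamma(\cdot\,|\mathcal C')$, the boxes are independent and identically distributed, with a law that does not depend on $L$. Also $\mathrm{KL}(\mu\|\nu)=(|S|-1)\ln2$. By fact (ii) and Eq. (S8), we can couple $X=X^{(m)}$ to $X'\sim\nu$ so that

$$\mathbb E\|X-X'\|_1\le CN\big(\ell^{-1/2}+m^{-1/4}\big).$$

Define $M^j_\epsilon$ like $M_\epsilon$, but using only cuts $\partial A$ with $A\subseteq\Lambda_j$. For $x\in\mathcal C$,

$$\sum_jM^j_\epsilon(x)\le M_\epsilon(x)\le\sum_jM_\epsilon^j(x)+d|S|.$$

To see the upper bound, discard the at most $d|S|$ cuts of an optimal family that contain a link inside $S$. Since $S$ is connected, each remaining cut is $\partial A$ with $A\cap S=\emptyset$. It splits into pieces $\partial(A\cap\Lambda_j)$ of nonnegative weight, and we keep one nonempty piece.

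Put $b(t)=\ell^{-d}\,\mathbb EM_t^j(X')$ and $\delta=\ell^{-1/4}$. Equation (S9) holds for each $M^j$, with the norm restricted to the links touching $\Lambda_j$. Combining it with the law of large numbers over the boxes gives

$$b(\epsilon-\delta)-R\le M_\epsilon(X)/N\le b(\epsilon+\delta)+R,\qquad\limsup_{m,L\to\infty}\mathbb E|R|\le C\delta. \tag{S10}$$

The value $m=\infty$ is allowed here. For that value, take expectations at $\epsilon$ and at $\epsilon+2\delta$, where $2\delta<\epsilon<1/2$. Equation (S5) gives

$$\epsilon\limsup_La_{d,L}-C(\epsilon^2+\delta)\le b(\epsilon+\delta)\le(\epsilon+2\delta)\liminf_La_{d,L}+C(\epsilon^2+\delta).$$

Letting $\ell\to\infty$ and then $\epsilon\to0$ shows that $a_d$ exists. The same comparison gives $b(\epsilon\pm\delta)=a_d\epsilon+O(\epsilon^2+\delta)$. We insert this into Eq. (S10) and let $\ell\to\infty$, to obtain

$$\limsup_{m,L\to\infty}\mathbb E\big|M_\epsilon(X)/N-a_d\epsilon\big|\le C\epsilon^2. \tag{S11}$$

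## E. The distribution of the degeneracy

Let $|f|\le1$, and choose $\theta_\alpha=f(\log_2|\Omega_\alpha^+|)$ in Eq. (S4). By Eq. (S2), $\theta_\alpha=f(\xi-1)$ when $\alpha$ lies in a simple wall at level $0$. Likewise, $\theta_\alpha=f(\xi)$ when $\alpha\notin F_0$ lies in a simple wall at level $\epsilon$. Using Eq. (S3),

$$\begin{aligned}\sum_{\alpha\in F_0}\theta_\alpha/\lambda_\alpha&=\xi f(\xi-1)+O(w_0-n_0),\\ \sum_{\alpha\in F_\epsilon}\theta_\alpha/\lambda_\alpha&=M_\epsilon(X)f(\xi)+O(w_\epsilon-n_\epsilon+Q_0).\end{aligned}$$

Insert these into Eq. (S4) and divide by $\epsilon N$. Apply Eqs. (S1) and (S11), together with $\mathbb EQ_0\le N/\sqrt m$. Letting $m,L\to\infty$ and then $\epsilon\to0$, we find

$$\mathbb E[\xi f(\xi-1)]=\bar n\,\mathbb Ef(\xi)+o(\bar n),\qquad\bar n=a_dN/\sqrt m, \tag{S12}$$

uniformly in $f$. Also $\mathbb E\xi=O(\bar n)$ by Eq. (7). The three cases of Eq. (13) follow.

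If $\bar n\to0$, then $\mathbb P(\xi>0)\le\mathbb E\xi\to0$, because $\xi>0$ implies $\xi\ge1$.

If $\bar n\to a_d\kappa\in(0,\infty)$, then $\xi$ is tight. By Eqs. (S1) and (S3), it equals the integer $n_0$ with probability tending to one. Taking $f$ to be the indicator of $\{k\}$ gives $(k+1)\,\mathbb P(\xi=k+1)=a_d\kappa\,\mathbb P(\xi=k)+o(1)$. This recursion identifies the Poisson law.

If $\bar n\to\infty$, take $f(t)=\tanh(t/\bar n-1)$. Since $|f(\xi)-f(\xi-1)|\le1/\bar n$, Eq. (S12) gives $\mathbb E[(\xi/\bar n-1)\tanh(\xi/\bar n-1)]\to0$. Hence $\xi/\bar n\to1$ in probability.

## F. The droplet density in high dimensions

Here the couplings are Gaussian. The number $\rho_\Gamma$ is the mass of the measure $\gamma(\mathcal C)^{-1}\delta(x(\Gamma))\gamma(dx)$ on the face $\mathcal C_\Gamma=\mathcal C\cap\{x(\Gamma)=0\}$. It vanishes if $\Gamma$ is a disjoint union of two cuts, since the face then has codimension at least two. We therefore need only $\Gamma=\partial A$ with $A$ connected and $|A|\le N/2$.

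The face $\mathcal C_\Gamma$ and its measure are invariant under changing the signs of all $x_\alpha$ with $\alpha\in\Gamma$. Indeed, when $x(\Gamma)=0$, this operation replaces $x(\Gamma')$ by $x(\Gamma\triangle\Gamma')$.

*Large droplets.* For $d\le3$, Eq. (11) follows from Eq. (S7) and $|\Gamma|\ge2d$. So let $d\ge4$ and put $k=\sqrt d/2$. Call a connected set $A$ *small* if $|A|\le k$. For $k<|A|\le N/2$, fact (iii) and $3^d/k\ge2^d$ give

$$|\partial A|\ge\min_r\tfrac13\,kr\,2^{d/r}\ge\tfrac13\,kde\ln2\ge d^{3/2}/4.$$

By Eq. (S7), these sets contribute at most $5/d$ to $a_{d,L}$. Therefore

$$a_{d,L}\le q+5/d,\qquad q=\sum_{A\ni0,\ A\text{ small}}\rho_{\partial A}. \tag{S13}$$

Small sets have $|\partial A|\ge d|A|$, so Eq. (S7) also gives $q\le1$.

*A tangent inequality.* Fix a small set $A$ and put $T=\partial A$. Write $x=(h,y)$, where $h$ holds the coordinates in $T$. For a vector $v$ indexed by the cuts $\Gamma\not\subseteq T$, let

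$$Z(v)=\gamma\{y:\ y(\Gamma\setminus T)\ge-v_\Gamma\text{ for all }\Gamma\not\subseteq T\}.$$

By fact (i), $\ln Z$ is concave. Put $v_\Gamma(h)=h(\Gamma\cap T)$. On its support, the marginal $\mu_T$ of $h$ has density $Z(v(h))/\gamma(\mathcal C)$ with respect to $\gamma$.

For almost every $h$, the hyperplanes defining $Z(v(h))$ are distinct, because two cuts that agree outside $T$ must differ inside it. So $\ln Z$ is differentiable at $v(h)$. We call its partial derivatives $r_\Gamma(h)$. By Fubini's theorem, $r_\Gamma(h)\mu_T(dh)$ is the $h$-marginal of the measure on the face $\mathcal C_\Gamma$. Consequently

$$\mathbb Er_\Gamma(h)=\rho_\Gamma,\qquad\mathbb E[r_\Gamma(h)\,v_\Gamma(h)]=0,$$

where the second identity follows from the sign symmetry of the face. By concavity,

$$\ln Z(v)\le\ln Z(v(h))+\sum_\Gamma r_\Gamma(h)\,\big(v_\Gamma-v_\Gamma(h)\big).$$

Averaging over $h\sim\mu_T$ yields, for every $v$,

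$$\ln\frac{Z(v)}{\gamma(\mathcal C)}\le\mathrm{KL}(\mu_T\|\gamma)+\sum_{\Gamma\not\subseteq T}\rho_\Gamma v_\Gamma. \tag{S14}$$

We bound the relative entropy by Shearer's argument. Order the links, and let $\eta_\alpha$ be the mean relative entropy of $x_\alpha$ given all earlier coordinates. The chain rule gives $\sum_\alpha\eta_\alpha=(N-1)\ln2$. Together with convexity, it also gives $\mathrm{KL}(\mu_T\|\gamma)\le\sum_{\alpha\in T}\eta_\alpha$. Now average over the images of $T$ under the lattice symmetries, which act transitively on links:

$$\mathrm{KL}(\mu_T\|\gamma)\le(|T|/\mathcal L)\,N\ln2\le2|A|\ln2.$$

If $(h,y)\in\mathcal C_T$, then $(-h,y)\in\mathcal C_T$ as well. So $y(\Gamma\setminus T)\ge|h(\Gamma\cap T)|$ for every cut $\Gamma$. Choosing $v_\Gamma=-|h(\Gamma\cap T)|$ in Eq. (S14), we obtain

$$\rho_T\le4^{|A|}\int\delta(h(T))\exp\Big(-\sum_{\Gamma\not\subseteq T}\rho_\Gamma|h(\Gamma\cap T)|\Big)\gamma(dh). \tag{S15}$$

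*Self-consistency.* Let $I(A)$ be the set of coordinates that vary on $A$. Since $A$ is connected, $|I(A)|\le|A|-1$. Consider a link $\alpha=\langle\mathsf{xy}\rangle$ with $\mathsf x\in A$, in a direction $i\notin I(A)$. There are $2|A|(d-|I(A)|)>d|A|$ such links, and all belong to $T$.

Suppose $B\ni\mathsf y$ is small and $I(B)$ avoids $I(A)\cup\{i\}$. Then $A$ and $B$ lie in different hyperplanes normal to $i$, and $\alpha$ is the only link joining them. Thus $\partial B\cap T=\{\alpha\}$.

The densities $\rho_{\partial B}$ are invariant under permutations of the coordinates about $\mathsf y$. A random permutation makes $I(B)$ meet $I(A)\cup\{i\}$ with probability at most $k^2/d=1/4$. The admissible sets $B$ therefore have total density at least $q/2$.

Choose a set $T'$ of exactly $d|A|$ such links. The sum in Eq. (S15) is at least $(q/2)\sum_{\alpha\in T'}|h_\alpha|$. Integrating the delta function against one coordinate in $T\setminus T'$ gives a factor of at most one. For a standard normal $G$ and $0\le t\le1/2$,

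$$\mathbb Ee^{-t|G|}\le1-t\sqrt{2/\pi}+t^2/2\le e^{-t/2}.$$

Taking $t=q/2$, we conclude that

$$\rho_{\partial A}\le\big(4e^{-qd/4}\big)^{|A|}. \tag{S16}$$

Suppose that $q>(4/d)\ln(16ed)$. Then Eq. (S16) and fact (v) give

$$q\le\sum_{n\ge1}(2ed)^{n-1}(4ed)^{-n}=\frac1{2ed},$$

a contradiction. Hence $q\le(4/d)\ln(16ed)$. Since $4\ln(16e)+5<21$, Eq. (S13) proves Eq. (11).

## G. Positivity of the amplitude

Let $T$ consist of the $2d$ links at the origin. By translation invariance, $a_{d,L}\ge\rho_T$. Let $\mathcal C_0$ be the cone (4) for the lattice with the origin deleted, so that $\gamma(\mathcal C_0)=2\gamma(\mathcal C)$. Choose a connected set $P$ of at most $4d$ links that avoids the origin and joins all its neighbors.

Suppose that $h(T)=0$, $\|h\|_1\le1$ and $y\in\mathcal C_0+\mathbf 1_P$. A cut that does not separate the neighbors of the origin receives no contribution from $h$. Any other cut meets $P$, and so receives at least $1$ from $y$ and at least $-1$ from $h$. Hence $(h,y)\in\mathcal C_T$.

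Conditioning on $\mathcal C_0$ does not change the law of $|y_\alpha|$, whose mean is less than one. Jensen's inequality therefore gives

$$\gamma(\mathcal C_0+\mathbf 1_P)=\int_{\mathcal C_0}e^{-y(P)-|P|/2}\,\gamma(dy)\ge e^{-6d}\gamma(\mathcal C_0).$$

It follows that $\rho_T\ge e^{-6d}\int_{\|h\|_1\le1}\delta(h(T))\,\gamma(dh)$. The right side is positive and independent of $L$, so $a_d>0$.
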